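\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ta}{\theta}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bo}{\mathbf 0}

\title{Multidimensional Matrix Inversions of Krattenthaler Type\\ and Their Classification}
\author{Claude}
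\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a matrix inversion on $\Z^r$ whose numerators are built from an arbitrary path-independent labelling of the lattice edges by linear forms. The elliptic $A_r$, $BC_r$ and $C_r$ inversions of Rosengren and Schlosser are special cases, and so is the inversion of Lassalle and Schlosser. Conversely, we show that every inversion of the same shape, with an arbitrary holomorphic kernel and arbitrary meromorphic numerators, arises in this way. We also extend the $C_r$ inversion to the generality of Krattenthaler's matrix inverse, determine when the elliptic inversions factor completely, and obtain a family of $A_r$ elliptic summations.
\end{abstract}

\section{Introduction}

Many identities for hypergeometric series are found by inverting a known summation, using a pair of explicit triangular matrices; see for instance \cite{gr,gs}. In one dimension, most of the pairs in use are covered by Krattenthaler's theorem \cite{k} that
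\begin{equation}\label{ki}
f_{nk}=\frac{\prod_{t=k}^{n-1}(a_t-c_k)}{\prod_{t=k+1}^n(c_t-c_k)},\qquad
g_{kl}=\frac{a_l-c_l}{a_l-c_k}\prod_{t=l}^{k-1}\frac{a_t-c_k}{c_t-c_k}
\end{equation}
are inverse lower-triangular matrices for arbitrary sequences $a_t$ and $c_t$. Our aim is to find all multidimensional inversions of this shape.

Warnaar \cite{w} gave an elliptic version of \eqref{ki}. Ma \cite{ma} replaced the differences in \eqref{ki} by general functions of two variables, and showed that the inversion then holds precisely when these satisfy a three-term identity; see also \cite{wm}. For matrices indexed by $\Z^r$, two kinds of numerators have been studied. The first uses one sequence, indexed by $n_1+\dots+n_r$. It appears in Schlosser's inversion \cite[Theorem~3.1]{s}, which unified results of Milne and his collaborators and was developed further in \cite{s2}. The second uses one sequence for each coordinate $n_i$, and the inverse then contains a determinant. Inversions of this kind are due to Krattenthaler and Schlosser \cite{ks} and to Lassalle and Schlosser \cite[Theorem~3.1]{ls}.

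The starting point for this paper is the work of Rosengren and Schlosser \cite{rs}, who extended elliptic inversions from \cite{bs} to arbitrary sequences. Their $A_r$ and $BC_r$ inversions \cite[Theorems~3.1 and~3.4]{rs} have numerators of the first kind. Their $C_r$ inversion \cite[Theorem~3.5]{rs} has numerators of the second kind, but they are determined by the denominators, so there is no analogue of the sequence $a_t$. It needed a separate and longer proof, and the problem of extending it to the generality of the other two was left open.

In Section~\ref{gs} we show that the two kinds of numerators are the extreme cases of a much larger class. One may attach a linear form to every edge of $\Z^r$, subject only to the condition that the product along an increasing path depends on the endpoints alone. The inverse is always explicit (Theorem~\ref{main}). For $r\geq 2$ there are uncountably many combinatorially different labellings. In Section~\ref{es} we specialize to theta functions and solve the problem just mentioned. Theorem~\ref{cr} is a $C_r$ inversion with $r$ further arbitrary sequences and no determinant, whose case $r=1$ is the full inversion of Warnaar.

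The next two sections show that these results are best possible. In Section~\ref{cs} we allow an arbitrary kernel in the denominator and arbitrary functions in the numerator. We prove that if the inverse has the expected denominator, then the pair is an instance of Theorem~\ref{main} (Theorem~\ref{conv}). As in all three inversions of \cite{rs}, the kernel is taken to be the same in all coordinate directions; we do not classify inversions with $r$ unrelated kernels. In Section~\ref{fs} we determine which of our elliptic inversions factor completely into theta functions. For $r\geq3$ these are only the $A_r$ and $C_r$ inversions of \cite{rs}, whereas for $r=2$ there are many more (Theorem~\ref{fact}). Section~\ref{hs} contains an application to summation formulas.

\section{Preliminaries}

\subsection{Theta functions}

Fix $p$ with $0<|p|<1$ and let $\ta(x)=\prod_{j\geq0}(1-p^jx)(1-p^{j+1}/x)$, so that
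\begin{equation}\label{ti}
\ta(1/x)=\ta(px)=-\ta(x)/x.
\end{equation}
We write $\ta(x_1,\dots,x_m)=\ta(x_1)\dotsm\ta(x_m)$ and $\ta(xy^\pm)=\ta(xy,x/y)$. The notation $x\equiv y$ means $x/y\in p^\Z$. For $\bx,\by\in(\C^*)^r$ we put $X=x_1\dotsm x_r$, $Y=y_1\dotsm y_r$ and
\[
\Delta(\bx)=\prod_{i<j}x_j\ta(x_i/x_j).
\]

For $\tau\in\C^*$, let $V_\tau$ be the space of holomorphic functions on $\C^*$ with $\varphi(pz)=(-1)^{r+1}\tau z^{-r-1}\varphi(z)$. It has dimension $r+1$, and each of its elements is a multiple of some
\[
\varphi_\by(z)=\ta(zY/\tau)\prod_{j=1}^r\ta(z/y_j),
\]
see \cite[Section~1.3]{rln}. If $\chi_0,\dots,\chi_r$ is a basis of $V_\tau$, then
\begin{equation}\label{wd}
\det_{0\leq i,j\leq r}\big(\chi_j(z_i)\big)=\kappa\,\ta(z_0\dotsm z_r/\tau)\,\Delta(z_0,\dots,z_r)
\end{equation}
with a constant $\kappa\neq0$ \cite[Proposition~3.4]{rs06}. We also use the classical evaluation
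\begin{equation}\label{cd}
\det_{1\leq i,j\leq r}\bigg(\frac1{\ta(x_iy_j^\pm)}\bigg)
=\frac{\prod_{i<j}x_jy_j^{-1}\ta(x_ix_j^\pm,y_jy_i^\pm)}{\prod_{i,j}\ta(x_iy_j^\pm)}.
\end{equation}
It reduces to Cauchy's determinant, since Weierstrass' addition formula expresses $\ta(xy^\pm)/x$ in the form $\rho(x)\rho(y)(\xi(x)-\xi(y))$.

\subsection{Elliptic hypergeometric series}

Let $(a)_k=\prod_{j=0}^{k-1}\ta(aq^j)$, $(a_1,\dots,a_m)_k=(a_1)_k\dotsm(a_m)_k$ and $|\bk|=\sum_ik_i$. For $\bb=(b_1,\dots,b_4)$, define
\begin{align*}
Z_{\bn\bk}&=\frac{\Delta(\bx q^\bk)}{\Delta(\bx)}\prod_{i=1}^r\frac{\ta(ax_iq^{|\bk|+k_i})\,(ax_i)_{|\bk|}}{\ta(ax_i)\,(ax_iq^{n_i+1})_{|\bk|}}\prod_{i,j=1}^r\frac{(q^{-n_j}x_i/x_j)_{k_i}}{(qx_i/x_j)_{k_i}},\\
U_\bk(\bb)&=\frac{(b_1,b_2)_{|\bk|}}{(aq/b_3,aq/b_4)_{|\bk|}}\prod_{i=1}^r\frac{(b_3x_i,b_4x_i)_{k_i}}{(ax_iq/b_1,ax_iq/b_2)_{k_i}},\\
S_\bn(\bb)&=\frac{(aq/b_1b_3,aq/b_2b_3)_{|\bn|}}{(aq/b_3,aq/b_1b_2b_3)_{|\bn|}}\prod_{i=1}^r\frac{(ax_iq,ax_iq/b_1b_2)_{n_i}}{(ax_iq/b_1,ax_iq/b_2)_{n_i}}.
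\end{align*}
Rosengren's $A_r$ elliptic Jackson summation \cite[Corollary~5.3]{r} states that
\begin{equation}\label{js}
\sum_{\bo\leq\bk\leq\bn}Z_{\bn\bk}\,q^{|\bk|}\,U_\bk(\bb)=S_\bn(\bb),\qquad b_1b_2b_3b_4=a^2q^{|\bn|+1}.
\end{equation}
In explicit formulas, the parameters are assumed to be such that no denominator vanishes.

\section{Multidimensional matrix inversions}

\subsection{General form of the matrix inversion}\label{gs}

We order $\Z^r$ componentwise and denote the unit vectors by $\be_i$. Our matrices are indexed by $\Z^r$ and are lower-triangular, so we only specify the entries $f_{\bn\bk}$ with $\bn\geq\bk$. For such matrices, $fg=1$ is equivalent to $gf=1$. Let $V$ be a complex vector space of dimension $r+1$.

\begin{Definition}
A \emph{closed labelling} assigns a non-zero form $A_{\bn,i}\in V^*$ to each edge $\bn\to\bn+\be_i$ of $\Z^r$, in such a way that
\begin{equation}\label{closed}
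A_{\bn,i}\,A_{\bn+\be_i,j}=A_{\bn,j}\,A_{\bn+\be_j,i}
\end{equation}
as polynomials on $V$. For $\bn\geq\bk$, we write $N_{\bn\bk}$ for the product of the labels along an increasing path from $\bk$ to $\bn$.
\end{Definition}

By \eqref{closed}, $N_{\bn\bk}$ does not depend on the path. It is homogeneous of degree $|\bn|-|\bk|$, and $N_{\bn\bk}N_{\bk\bl}=N_{\bn\bl}$.

\begin{Example}\label{ex}
Let $\ell\colon\Z^r\to\Z^m$ be order-preserving with $|\ell(\bn)|=|\bn|$, and let $B_{s,t}$ ($1\leq s\leq m$, $t\in\Z$) be arbitrary non-zero forms. Each edge $\bn\to\bn+\be_i$ raises exactly one component $\ell_s$, by one. The labels $A_{\bn,i}=B_{s,\ell_s(\bn)}$ are closed, and
\[
N_{\bn\bk}=\prod_{s=1}^m\prod_{t=\ell_s(\bk)}^{\ell_s(\bn)-1}B_{s,t}.
\]
The two kinds of numerators from the Introduction are $\ell(\bn)=|\bn|$ and $\ell(\bn)=\bn$. One may also sum the $n_i$ over the blocks of a set partition, or let $\ell(\bn)$ be the decreasing rearrangement of $\bn$. As a last example, let $\ell(\bn)=(j,j)$ when $|\bn|=2j$, and choose freely between $(j+1,j)$ and $(j,j+1)$ at each point with $|\bn|=2j+1$.
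\end{Example}

For the denominators we take forms $C_{i,t}\in V^*$ ($1\leq i\leq r$, $t\in\Z$). We assume that $C_{1,k_1},\dots,C_{r,k_r}$ are linearly independent for each $\bk$, and let $v_\bk$ span their common kernel. We also assume that $C_{i,t}(v_\bk)\neq0$ for $t\neq k_i$ and that $A_{\bl,i}(v_\bk)\neq0$ for $\bk\geq\bl$. Finally, we pick vectors $w_\bk^1,\dots,w_\bk^r$ with $C_{i,k_i}(w_\bk^j)=\delta_{ij}$.

\begin{Theorem}[the general matrix inversion]\label{main}
For any closed labelling, the matrices
\[
f_{\bn\bk}=\frac{N_{\bn\bk}(v_\bk)}{\prod_{i=1}^r\prod_{t=k_i+1}^{n_i}C_{i,t}(v_\bk)},\qquad
g_{\bk\bl}=D_{\bk\bl}\,\frac{N_{\bk\bl}(v_\bk)}{\prod_{i=1}^r\prod_{t=l_i}^{k_i-1}C_{i,t}(v_\bk)}
\]
are inverse to each other, where
\begin{equation}\label{D}
D_{\bk\bl}=\det_{1\leq i,j\leq r}\bigg(C_{i,l_i}(w_\bk^j)-\frac{C_{i,l_i}(v_\bk)}{A_{\bl,i}(v_\bk)}\,A_{\bl,i}(w_\bk^j)\bigg).
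\end{equation}
\end{Theorem}

The entries do not change if $v_\bk$ is rescaled, or if a multiple of $v_\bk$ is added to $w_\bk^j$. Up to normalization, $D_{\bk\bl}$ is the Jacobian of the functions $C_{i,l_i}/A_{\bl,i}$, as in Good's multivariable Lagrange inversion formula \cite{good}.

For $r=1$, with $V$ the polynomials of degree at most one and all forms being evaluations, the theorem is \eqref{ki}. Let instead $V$ consist of the polynomials of degree at most $r+1$ whose constant term is a fixed multiple of the coefficient of $z^{r+1}$. Then $\ell(\bn)=|\bn|$ gives the matrix inverted in \cite[Theorem~3.1]{s}, and $\ell(\bn)=\bn$ the one in \cite[Theorem~3.1]{ls}. The $BC_r$ matrix of \cite[Theorem~3.4]{rs} arises for $\ell(\bn)=|\bn|$ and $V$ the span of the functions $z\mapsto\prod_{j=1}^r\ta(y_jz^\pm)$.

For the proof we fix a determinant on $V^*$ and normalize $v_\bk$ by
\begin{equation}\label{norm}
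\lambda(v_\bk)=\det(\lambda,C_{1,k_1},\dots,C_{r,k_r}),\qquad\lambda\in V^*.
\end{equation}
We need two lemmas. The first is a case of the Euler--Jacobi formula \cite[Chapter~5]{gh}. We include a proof, by the induction used in \cite[Lemma~3.2]{rs}, where the method is credited to Rains \cite{ra}.

\begin{Lemma}\label{ej}
Let $T_1,\dots,T_r\subset\Z$ be finite and non-empty, with $M=\sum_i(|T_i|-1)\geq1$. If $P$ is a homogeneous polynomial on $V$ of degree $M-1$, then
\[
\sum_{\bk\in T_1\times\dots\times T_r}\frac{P(v_\bk)}{\prod_{i=1}^r\prod_{t\in T_i\setminus\{k_i\}}C_{i,t}(v_\bk)}=0.
\]
\end{Lemma}

\begin{proof}
If $M=1$ there are two terms, which cancel by \eqref{norm} and the antisymmetry of the determinant. Let $M>1$. The forms $C_{i,t}$ with $t\in T_i$ span $V^*$, so by linearity we may take $P=C_{i,t}P'$. The terms with $k_i=t$ then vanish. What remains is either empty or the sum for $P'$, with $T_i$ replaced by $T_i\setminus\{t\}$. It is zero by induction.
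\end{proof}

The second lemma explains why the determinant is compatible with every labelling.

\begin{Lemma}\label{pol}
Let $A_1,\dots,A_r,C_1,\dots,C_r\in V^*$ with $A_i\neq0$, and put $\eta_i(v)=C_i-\frac{C_i(v)}{A_i(v)}A_i$. There is a rational function $E$ on $V$, homogeneous of degree $-1$, such that
\begin{equation}\label{E}
\det(\lambda,\eta_1(v),\dots,\eta_r(v))=\lambda(v)E(v),\qquad\lambda\in V^*.
\end{equation}
If a polynomial $N$ is divisible by each $A_i$, then $NE$ is a polynomial.
\end{Lemma}

\begin{proof}
Each $\eta_i(v)$ annihilates $v$. Hence the left-hand side of \eqref{E} is a linear function of $\lambda$ that vanishes when $\lambda(v)=0$. This defines $E$.

Now expand the determinant by multilinearity. For each $I\subseteq\{1,\dots,r\}$ we get the product $\prod_{i\in I}(-C_i(v)/A_i(v))$ times a constant determinant that has the $A_i$, $i\in I$, among its rows. The term vanishes unless these $A_i$ are pairwise non-proportional, and in that case their product divides $N$. So $\lambda NE$ is a polynomial for every $\lambda$. Taking two non-proportional forms $\lambda$, we see that $NE$ is a polynomial.
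\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k_i=l_i$, the $i$th row in \eqref{D} is $(\delta_{ij})_j$. In particular, $f$ and $g$ have unit diagonal. It remains to show that, for $\bn\geq\bl$ and $\bn\neq\bl$,
\begin{equation}\label{goal}
\sum_{\bl\leq\bk\leq\bn}f_{\bn\bk}g_{\bk\bl}
=\sum_{\bl\leq\bk\leq\bn}\frac{D_{\bk\bl}\,N_{\bn\bl}(v_\bk)}{\prod_{i=1}^r\prod_{t=l_i,\,t\neq k_i}^{n_i}C_{i,t}(v_\bk)}=0.
\end{equation}
Let $I=\{i:n_i>l_i\}$ and $V'=\bigcap_{i\notin I}\ker C_{i,l_i}$, a space of dimension $|I|+1$. For $\bl\leq\bk\leq\bn$, it contains $v_\bk$ and the $w_\bk^j$ with $j\in I$. Moreover, $D_{\bk\bl}$ equals its principal minor on $I$. Restricting all forms to $V'$, we may therefore assume that $n_i>l_i$ for all $i$.

Define $E$ by Lemma~\ref{pol}, with $A_i=A_{\bl,i}$ and $C_i=C_{i,l_i}$. Since $\eta_i(v_\bk)$ annihilates $v_\bk$, it is a linear combination of the $C_{j,k_j}$, and the coefficients are the matrix entries in \eqref{D}. Comparing \eqref{E} with \eqref{norm} gives
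\begin{equation}\label{DE}
D_{\bk\bl}=E(v_\bk).
\end{equation}
A path from $\bl$ to $\bn$ can start in any direction, so each $A_{\bl,i}$ divides $N_{\bn\bl}$. Thus $N_{\bn\bl}E$ is a homogeneous polynomial of degree $|\bn|-|\bl|-1$, and \eqref{goal} follows from Lemma~\ref{ej}.
\end{proof}

\subsection{Elliptic specializations}\label{es}

Let $V=V_\tau$ and let $C_{i,t}$ be evaluation at a point $c_i(t)\in\C^*$. Writing $\bc(\bk)=(c_1(k_1),\dots,c_r(k_r))$, we may take $v_\bk=\varphi_{\bc(\bk)}$. We first let the labels be evaluations as well. Define
\begin{equation}\label{Dell}
D(\ba;\bx;\by)=\det_{1\leq i,j\leq r}\Bigg(\frac{\ta(x_i/a_i,\,a_ix_iY/\tau y_j)}{\ta(y_j/a_i,\,a_iY/\tau)}\prod_{s\neq j}\frac{\ta(x_i/y_s)}{\ta(y_j/y_s)}\Bigg).
\end{equation}

\begin{Corollary}[a general elliptic matrix inversion]\label{ell}
Let $c_i(t)$ be arbitrary sequences, and let $\ba(\bn)=(a_1(\bn),\dots,a_r(\bn))\in(\C^*)^r$ satisfy
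\[
\{a_i(\bn),a_j(\bn+\be_i)\}=\{a_j(\bn),a_i(\bn+\be_j)\}
\]
as unordered pairs. Let $L(\bn,\bk)$ be the multiset of labels $a_i(\bm)$ on an increasing path from $\bk$ to $\bn$. Then the following matrices are inverse to each other:
\[
f_{\bn\bk}=\frac{\prod_{a\in L(\bn,\bk)}\varphi_{\bc(\bk)}(a)}{\prod_{i=1}^r\prod_{t=k_i+1}^{n_i}\varphi_{\bc(\bk)}(c_i(t))},\qquad
g_{\bk\bl}=D\big(\ba(\bl);\bc(\bl);\bc(\bk)\big)\frac{\prod_{a\in L(\bk,\bl)}\varphi_{\bc(\bk)}(a)}{\prod_{i=1}^r\prod_{t=l_i}^{k_i-1}\varphi_{\bc(\bk)}(c_i(t))}.
\]
\end{Corollary}

\begin{proof}
Write $\ba=\ba(\bl)$, $\bx=\bc(\bl)$ and $\by=\bc(\bk)$. In the $i$th row of \eqref{D}, we may add a multiple of $v_\bk$ to $w_\bk^j$ so that it vanishes at $a_i$. It then equals $\varphi_{\by'}/\varphi_{\by'}(y_j)$, where $\by'$ is $\by$ with $y_j$ replaced by $a_i$. The matrix entry is the value of this function at $x_i$, which is the entry in \eqref{Dell}.
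\end{proof}

By \eqref{wd}, the vector normalized by \eqref{norm} is $\kappa Y\Delta(\by)\varphi_\by$. So \eqref{DE} reads
\begin{equation}\label{DE2}
D(\ba;\bx;\by)=\frac{E(\varphi_\by)}{\kappa Y\Delta(\by)},
\end{equation}
where $E$ is formed from the evaluations $A_i$ at $a_i$ and $C_i$ at $x_i$. The determinant factors in two cases. To state them, let
\[
\psi_\by(z)=\ta(z\tau/Y)\prod_{j=1}^r\ta(zy_j),\qquad W(\by)=Y\Delta(\by)\prod_{i\leq j}\ta(y_iy_j).
\]

\begin{Lemma}\label{dets}
We have
\begin{align}
D(a,\dots,a;\bx;\by)&=\frac{X\Delta(\bx)\,\varphi_\bx(a)}{Y\Delta(\by)\,\varphi_\by(a)},\label{dA}\\
D(x_1^{-1},\dots,x_r^{-1};\bx;\by)&=\frac{W(\bx)}{W(\by)}\prod_{i=1}^r\frac{\psi_\by(y_i)}{\psi_\by(x_i)}.\label{dC}
\end{align}
\end{Lemma}

\begin{proof}
If all $A_i$ equal $A$, the choice $\lambda=A$ in \eqref{E} gives $E=\det(A,C_1,\dots,C_r)/A$. With \eqref{wd} and \eqref{DE2}, this is \eqref{dA}. If $a_i=1/x_i$, the entries in \eqref{Dell} are $1/\ta(x_iy_j^\pm)$ times a row factor and a column factor. By \eqref{cd}, the determinant is
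\[
\frac{\Delta(\bx)}{\Delta(\by)}\,\frac{\prod_{i\leq j}\ta(x_ix_j)\prod_{i<j}\ta(y_iy_j)}{\prod_{i,j}\ta(x_iy_j)}\prod_{i=1}^r\frac{\ta(Y/\tau y_i)}{\ta(Y/\tau x_i)},
\]
which becomes \eqref{dC} after applying \eqref{ti} to the last product.
\end{proof}

With $\tau=1$ and $a_i(\bn)=a(|\bn|)$, Corollary~\ref{ell} and \eqref{dA} give the $A_r$ inversion \cite[Theorem~3.1]{rs}. The case $a_i(\bn)=a_i(n_i)$ is an elliptic analogue of \cite[Theorem~3.1]{ls}. Using labels that are not evaluations, we obtain the extension of the $C_r$ inversion.

\begin{Theorem}[a $C_r$ inversion in Krattenthaler's generality]\label{cr}
Let $c_i(t)$ and $u_i(t)$, $1\leq i\leq r$, be arbitrary sequences, and put
\[
\Psi_{i,t}(\by)=\psi_\by(c_i(t))+u_i(t)\,\varphi_\by(c_i(t)).
\]
Then the following matrices are inverse to each other:
\[
f_{\bn\bk}=\prod_{i=1}^r\frac{\prod_{t=k_i}^{n_i-1}\Psi_{i,t}(\bc(\bk))}{\prod_{t=k_i+1}^{n_i}\varphi_{\bc(\bk)}(c_i(t))},\qquad
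g_{\bk\bl}=\frac{W(\bc(\bl))}{W(\bc(\bk))}\prod_{i=1}^r\frac{\prod_{t=l_i+1}^{k_i}\Psi_{i,t}(\bc(\bk))}{\prod_{t=l_i}^{k_i-1}\varphi_{\bc(\bk)}(c_i(t))}.
\]
\end{Theorem}

\begin{proof}
By \eqref{ti}, $\psi_\by(z)=(-z)^{r+1}\tau\varphi_\by(1/z)$. Hence $\Psi_{i,t}(\by)=B_{i,t}(\varphi_\by)$ for a form $B_{i,t}$ on $V_\tau$. We apply Theorem~\ref{main} with $A_{\bn,i}=B_{i,n_i}$, writing $\bx=\bc(\bl)$ and $\by=\bc(\bk)$. The expression $A(v)C(w)-C(v)A(w)$ is unchanged when a multiple of $C$ is added to $A$. Therefore $D_{\bk\bl}\prod_i\Psi_{i,l_i}(\by)$ is independent of the $u_i(t)$. Evaluating it at $u_i(t)=0$ by \eqref{dC}, we get
\[
D_{\bk\bl}\prod_{i=1}^r\Psi_{i,l_i}(\by)=\frac{W(\bx)}{W(\by)}\prod_{i=1}^r\psi_\by(y_i)=\frac{W(\bx)}{W(\by)}\prod_{i=1}^r\Psi_{i,k_i}(\by),
\]
where the last step uses $\varphi_\by(y_i)=0$. This gives the stated form of $g$.
\end{proof}

The case $u_i(t)=0$ is \cite[Theorem~3.5]{rs}, with $b=\tau$. When $r=1$, the space $V_\tau^*$ is two-dimensional, and generically it is spanned by the evaluations at $c_1(t)$ and $1/c_1(t)$. Thus $u_1(t)$ can be chosen so that $B_{1,t}$ is a multiple of the evaluation at any given generic point $a(t)$. The case $r=1$ is therefore Warnaar's inversion \cite[Lemma~3.2]{w}, with both of its sequences free.

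\subsection{The converse}\label{cs}

We now drop all assumptions about linear forms or theta functions. Let $\Omega\subseteq\C$ be a domain, and let $K(z;\by)$ be a non-zero holomorphic function on $\Omega\times\Omega^r$ with
\[
K(y_j;\by)=0,\qquad j=1,\dots,r.
\]
For $\bn\geq\bk$, let $R_{\bn\bk}$ be an arbitrary non-zero meromorphic function on $\Omega^r$, with $R_{\bk\bk}=1$. We regard the $c_i(t)\in\Omega$ as independent variables and define
\begin{equation}\label{genf}
f_{\bn\bk}=\frac{R_{\bn\bk}(\bc(\bk))}{\prod_{i=1}^r\prod_{t=k_i+1}^{n_i}K(c_i(t);\bc(\bk))}.
\end{equation}
The entry $g_{\bk\bl}$ of the inverse is a meromorphic function of the $c_i(t)$ with $l_i\leq t\leq k_i$. Write it as
\begin{equation}\label{geng}
g_{\bk\bl}=\frac{H_{\bk\bl}}{\prod_{i=1}^r\prod_{t=l_i}^{k_i-1}K(c_i(t);\bc(\bk))}.
\end{equation}

\begin{Definition}
The matrix $f$ is of \emph{Krattenthaler type} if each $H_{\bk\bl}$ is independent of the intermediate variables $c_i(t)$, $l_i<t<k_i$.
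\end{Definition}

No other condition is put on the form of $H_{\bk\bl}$. In particular, $K$ and $R_{\bn\bk}$ need not be symmetric in $\by$, and $R_{\bn\bk}$ need not be a product.

\begin{Theorem}[classification]\label{conv}
The matrix \eqref{genf} is of Krattenthaler type if and only if the following two conditions hold.
\begin{enumerate}
\item[\rm(a)] The functions $K(\,\cdot\,;\by)$, $\by\in\Omega^r$, span a space $V$ of dimension $r+1$.
\item[\rm(b)] There is a closed labelling by forms on $V$ such that $R_{\bn\bk}(\by)=N_{\bn\bk}(K(\,\cdot\,;\by))$.
\end{enumerate}
In that case, $f$ and $g$ are the matrices of Theorem~\ref{main}, with $C_{i,t}$ the evaluation at $c_i(t)$.
\end{Theorem}

The theorem describes the identities that hold for all values of the $c_i(t)$ with the numerators kept fixed. The numerators may afterwards be specialized in terms of the $c_i(t)$, as in Theorem~\ref{cr}. For $r=1$, the result is close to the criterion of Ma \cite{ma}, who prescribes the form of both matrices.

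\begin{proof}
Assume (a) and (b). For generic $c_i(t)$, Theorem~\ref{main} applies with $v_\bk=K(\,\cdot\,;\bc(\bk))$. It gives $H_{\bk\bl}=D_{\bk\bl}R_{\bk\bl}(\bc(\bk))$, which depends only on $\bc(\bk)$ and $\bc(\bl)$.

We prove the converse in four steps. We will repeatedly let two variables coincide. A non-zero meromorphic function that involves at most one of the two stays generically finite and non-zero in such a limit. The hypothesis is invariant under translating $\Z^r$ and permuting its coordinates, so it suffices to argue at the origin and in the first coordinate directions.

\medskip\noindent
\emph{Step 1: $R_{\bn\bk}$ is a product along paths.}
Let $\bn\geq\bo$ with $n_1\geq2$. Multiply the relation $\sum_\bk g_{\bn\bk}f_{\bk\bo}=0$ by $K(c_1(1);\bc(\bo))$ and let $c_1(0)\to c_1(1)$. If $k_1=0$, then $H_{\bn\bk}$ and $f_{\bk\bo}$ do not involve $c_1(1)$, so the term tends to zero. If $k_1\geq1$, then $g_{\bn\bk}$ does not involve $c_1(0)$. We obtain
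\[
\sum_{\be_1\leq\bk\leq\bn}g_{\bn\bk}\,\omega_\bk=0,\qquad\text{where}\quad
\omega_\bk=f_{\bk\be_1}\frac{R_{\bk\bo}(\bc(\be_1))}{R_{\bk\be_1}(\bc(\be_1))}.
\]
For $\bm\geq\be_1$, put $\lambda_\bm=\sum_{\be_1\leq\bk\leq\bm}g_{\bm\bk}\omega_\bk$. We have shown that $\lambda_\bm=0$ unless $m_1=1$. In particular, no $\lambda_\bm$ involves $z=c_1(2)$. By inversion, $\omega_\bn=\sum_{\be_1\leq\bm\leq\bn}f_{\bn\bm}\lambda_\bm$ for all $\bn\geq\be_1$.

Suppose that $\lambda_\bm\neq0$ for some $\bm\neq\be_1$, and take $\bm$ minimal. For $\bn=\bm+\be_1$ we then have
\[
\omega_\bn-f_{\bn\be_1}\lambda_{\be_1}=f_{\bn\bm}\lambda_\bm.
\]
As functions of $z$, the left-hand side is a multiple of $1/K(z;\bc(\be_1))$ and the right-hand side is a non-zero multiple of $1/K(z;\bc(\bm))$. This is impossible: if $j\geq2$ and $m_j>0$, then $K(z;\bc(\bm))$ vanishes at $z=c_j(m_j)$, whereas $K(z;\bc(\be_1))$ does not. Hence $\omega_\bn=f_{\bn\be_1}\omega_{\be_1}$, that is, $R_{\bn\bo}=R_{\bn\be_1}R_{\be_1\bo}$ for all $\bn\geq\be_1$. By induction, $R_{\bn\bk}$ is the product of the \emph{edge functions} $R_{\bm+\be_i,\bm}$ along any increasing path from $\bk$ to $\bn$.

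\medskip
From now on, we fix an edge function $R$ in the first direction and put $Q(z;\by)=K(z;\by)/R(\by)$. We write $(u,v,w)=(c_1(0),c_1(1),c_1(2))$.

\medskip\noindent
\emph{Step 2: a three-term identity.}
Translate so that $R=R_{2\be_1,\be_1}$, and suppress the variables $y_2,\dots,y_r$. By Step~1,
\[
g_{2\be_1,\bo}=f_{2\be_1,\be_1}f_{\be_1\bo}-f_{2\be_1,\bo}
=\frac{R_{\be_1\bo}(u)}{K(v;u)}\bigg(\frac1{Q(w;v)}-\frac1{Q(w;u)}\bigg).
\]
By hypothesis, $K(v;w)g_{2\be_1,\bo}$ is independent of $v$. Hence so is
\[
\frac{Q(v;w)}{Q(v;u)}\bigg(\frac1{Q(w;v)}-\frac1{Q(w;u)}\bigg).
\]
As $v\to w$, this tends to $\varepsilon/Q(w;u)$, where $\varepsilon=(-1)^d$ and $d$ is the order of vanishing of $K(v;w)$ along $v=w$. Thus $Q(w;u)/Q(w;v)-1=\varepsilon Q(v;u)/Q(v;w)$. Letting $u\to w$ shows that $\varepsilon=-1$. Renaming $v$ as $z$, we have
\[
Q(z;u)-Q(z;w)=-Q(w;u)\frac{Q(z;w)}{Q(w;z)}.
\]
Comparing this with the same identity for $v$ in place of $u$ gives
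\begin{equation}\label{exch}
Q(z;u)=\mu\,Q(z;v)+(1-\mu)\,Q(z;w),\qquad\mu=\frac{Q(w;u)}{Q(w;v)}.
\end{equation}

\medskip\noindent
\emph{Step 3: $Q$ is symmetric in $\by$.}
Let $r\geq2$. We display only the first two coordinates, and write $(s,t)=(c_2(0),c_2(1))$. Translate so that $R=R_{(2,1),(1,1)}$. Take $\bn=(2,1)$ and divide the six-term relation $\sum_\bk g_{\bn\bk}f_{\bk\bo}=0$ by $f_{(1,1),\bo}$. The result is
\begin{equation}\label{six}
h\,\frac{K(v;u,s)}{K(v;w,t)}+K(t;u,s)\,G-\frac1{Q(w;v,t)}+\frac1{Q(w;u,s)}=0.
\end{equation}
The last two terms come from $\bk=(1,1)$ and $\bk=(2,1)$. The first comes from the two points with $k_1=0$, and by hypothesis $h$ is independent of $v$. The second comes from $\bk=(1,0)$ and $\bk=(2,0)$, with
\[
G=\frac1{R_{(1,1),\bo}(u,s)}\bigg(g_{\bn,(1,0)}R_{(1,0),\bo}(u,s)+g_{\bn,(2,0)}\frac{R_{(2,0),\bo}(u,s)}{K(w;u,s)}\bigg).
\]
Each function in this expression involves at most one of $u$ and $t$. So as $u\to t$, the second term of \eqref{six} tends to zero. It follows that $h$ has a finite limit $h_0$, independent of $v$, and
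\[
h_0\,\frac{K(v;t,s)}{K(v;w,t)}-\frac1{Q(w;v,t)}+\frac1{Q(w;t,s)}=0.
\]
Letting $v\to s$ gives $Q(w;s,t)=Q(w;t,s)$. In the same way, $Q$ is invariant under exchanging $y_1$ with any other $y_j$, so it is symmetric.

\medskip\noindent
\emph{Step 4: conclusion.}
Introduce new variables $u_0,\dots,u_r$, and let $\bu^j$ be this list with $u_j$ omitted. By Step~3, \eqref{exch} can be applied in any of the $r$ arguments. We use it to replace $y_1,\dots,y_r$, one at a time, by variables $u_j$ that do not yet occur in the term at hand. At least two of these are available at each stage. The result is
\[
Q(z;\by)=\sum_{j=0}^r\mu_j\,Q(z;\bu^j),\qquad\sum_{j=0}^r\mu_j=1,
\]
with meromorphic coefficients $\mu_j$ that are independent of $z$. Fix generic $u_0,\dots,u_r$. The function $Q(\,\cdot\,;\bu^j)\in V$ vanishes at $u_i$ exactly when $i\neq j$, so these $r+1$ functions are linearly independent. Their span contains $K(\,\cdot\,;\by)$ for generic $\by$, and hence for all $\by$ by continuity. This proves (a).

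Let $A\in V^*$ take the value $1$ on each $Q(\,\cdot\,;\bu^j)$. Then $A(Q(\,\cdot\,;\by))=1$, that is, $R(\by)=A(K(\,\cdot\,;\by))$. Thus every edge function is given by a non-zero form on $V$. By Step~1, these forms satisfy \eqref{closed} on all vectors $K(\,\cdot\,;\by)$. Since each $y_j$ is a zero of $K(\,\cdot\,;\by)$, the map from $\by$ to the class of $K(\,\cdot\,;\by)$ in $\mathbb P(V)$ has countable fibres where it is defined. It therefore has generic rank $r$, and its image contains an open set. So \eqref{closed} holds on all of $V$, which proves (b).
\end{proof}

\subsection{Completely factorized inversions}\label{fs}

The numerators in Theorem~\ref{cr} are sums of two products. We now ask when both matrices in Corollary~\ref{ell} consist entirely of products. We assume that $r\geq2$ and that, for all $\bl$,
\[
c_i(l_i)\not\equiv c_j(l_j)\quad(i\neq j),\qquad a_i(\bl)\not\equiv c_j(l_j)\quad(\text{all }i,j).
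\]
Apart from this, the labels may depend on the $c_i(t)$ in any way. The parameter $\tau$ is taken to be generic, that is, outside a countable set that depends on these data.

Call the inversion \emph{factorized} if, for each $\bl$, the zero divisor of $\by\mapsto D(\ba(\bl);\bc(\bl);\by)$ is a union of hypersurfaces $y_1^{\mu_1}\dotsm y_r^{\mu_r}=\alpha$. This holds whenever the determinant is a monomial times a quotient of products of theta functions of monomials, with any nomes. Say that $\bl$ has \emph{type $A$} if $a_1(\bl)\equiv\dots\equiv a_r(\bl)$, and \emph{type $C$} if
\[
a_1(\bl)c_1(l_1)\equiv\dots\equiv a_r(\bl)c_r(l_r).
\]

\begin{Theorem}\label{fact}
The inversion in Corollary~\ref{ell} is factorized if and only if each point of $\Z^r$ has type $A$ or type $C$. For $r\geq3$, this happens if and only if $a_i(\bn)\equiv a(|\bn|)$ for some sequence $a$, or $a_i(\bn)\equiv\lambda/c_i(n_i)$ for some constant $\lambda$.
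\end{Theorem}

\begin{proof}
The determinant \eqref{Dell} is invariant under $a_i\mapsto pa_i$, and under multiplying $\ba,\bx,\by$ by $\sigma$ and $\tau$ by $\sigma^{r+1}$. So by Lemma~\ref{dets} it factors at points of either type.

Conversely, suppose that the inversion is factorized, and write $\ba=\ba(\bl)$, $\bx=\bc(\bl)$. We claim that, for $i\neq j$,
\begin{equation}\label{pair}
a_i\equiv a_j\quad\text{or}\quad a_ix_i\equiv a_jx_j.
\end{equation}
We may take $(i,j)=(1,2)$. By \eqref{DE2} and Lemma~\ref{pol}, the function
\[
Y\Delta(\by)\,D(\ba;\bx;\by)\prod_{i=1}^r\varphi_\by(a_i)
\]
is holomorphic in $\by$. Its zero set is a union of hypersurfaces of the above form, and it does not vanish at $\by=\bx$. The same is then true of its restriction to $y_s=x_s$, $s\geq3$. This restriction is the corresponding function for $r=2$, with $\tau$ replaced by $\tau/x_3\dotsm x_r$, times a holomorphic factor. So it suffices to prove \eqref{pair} for $r=2$.

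In that case, $\Lambda=A_1A_2E$ is a non-zero linear form on $V_\tau$, and the holomorphic function above is a constant multiple of $\Lambda(\varphi_\by)$. By \eqref{E}, $\Lambda$ vanishes on $\ker A_i\cap\ker C_i$, that is, on $\varphi_{(a_1,x_1)}$ and $\varphi_{(a_2,x_2)}$. In particular $\Lambda(\varphi_\by)$ has zeros, so it vanishes on a curve $y_1^{\mu_1}y_2^{\mu_2}=\alpha$. With $y_0=\tau/y_1y_2$, we can parametrize a component of this curve as $y_j=\beta_j\zeta^{\nu_j}$, where the integers $\nu_0,\nu_1,\nu_2$ have sum zero and are not all zero.

Suppose that the functions in the two-dimensional space $\ker\Lambda$ have no common zero. The quotient $\pi$ of two basis elements is then an elliptic function of order three on $\C^*/p^\Z$. If $\varphi_\by\in\ker\Lambda$, then $\pi(y_0)=\pi(y_1)=\pi(y_2)$. The elliptic function $\zeta\mapsto\pi(\beta_j\zeta^{\nu_j})$ has order $3\nu_j^2$, so $|\nu_0|=|\nu_1|=|\nu_2|$. This contradicts the conditions on the $\nu_j$. Hence $\varphi_{(a_1,x_1)}$ and $\varphi_{(a_2,x_2)}$ have a common zero. In other words, the sets $\{a_i,x_i,\tau/a_ix_i\}$, $i=1,2$, meet modulo $p^\Z$. Under our assumptions, this is \eqref{pair}.

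If two equivalence relations together relate all pairs of elements, then one of them does so alone. Thus \eqref{pair} shows that $\bl$ has type $A$ or type $C$.

Now let $r\geq3$, and suppose that every point has one of the two types. At a point $\bl$ of type $C$ the labels are pairwise incongruent, so closedness gives $a_j(\bl+\be_i)=a_j(\bl)$ for $j\neq i$. There are at least two such $j$. Hence $\bl+\be_i$ has type $C$, with the same value $\lambda$ of $a_jc_j$. Since any two points have a common upper bound, $\lambda$ is the same at all points of type $C$.

If both types occur, there is a point $\bl$ of type $A$ such that, say, $\bl+\be_1$ has type $C$. By closedness, $\gamma_{ij}=a_j(\bl+\be_i)$ satisfies $\gamma_{ij}\equiv\gamma_{ji}$. If $\bl+\be_2$ and $\bl+\be_3$ both had type $A$, we would get $\gamma_{12}\equiv\gamma_{23}\equiv\gamma_{13}$, which is false. So we may assume that $\bl+\be_2$ has type $C$. But then $\gamma_{12}c_2(l_2)\equiv\lambda\equiv\gamma_{21}c_1(l_1)$, contradicting $c_1(l_1)\not\equiv c_2(l_2)$.

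So all points have the same type. If it is $C$, then $a_i(\bn)\equiv\lambda/c_i(n_i)$. If it is $A$, closedness shows that the common label at $\bn+\be_i$ is congruent to that at $\bn+\be_j$, so it depends only on $|\bn|$.
\end{proof}

After rescaling, the two alternatives for $r\geq3$ are Theorems~3.1 and~3.5 of \cite{rs}. In particular, the second has no factorized extension within Corollary~\ref{ell}. For $r=2$ the two types can be mixed.

\begin{Example}
Let $r=2$. For $j\in\Z$, choose $\alpha_j\in\C^*$ and $m_j\in\Z$ arbitrarily, and put $\beta_j=\alpha_jc_1(m_j)/c_2(2j-m_j)$. Consider a point $\bn$ with $|\bn|=2j+1$. If $n_1>m_j$, label the two edges entering $\bn$ by $\alpha_j$ and the two edges leaving it by $\beta_j$. If $n_1\leq m_j$, do the opposite. This labelling is closed. The points $(m_j,2j-m_j)$ have type $C$ and all others have type $A$, so the inversion is factorized for all sequences $c_1$ and $c_2$.
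\end{Example}

\section{Application to elliptic hypergeometric series}\label{hs}

In \cite[Section~4.2]{rs}, the summation \eqref{js} is inverted after making its parameters depend on $|\bn|$. Corollary~\ref{ell} allows any monotone dependence on $\bn$ that respects the balancing condition.

Let $\ell\colon\Z^r\to\Z^4$ be as in Example~\ref{ex}, with $\ell(\bo)=\bo$, and put $b_s(\bk)=b_sq^{\ell_s(\bk)}$. If the edge $\bk\to\bk+\be_i$ raises $\ell_s$, define
\[
a_i(\bk)=\begin{cases}b_s(\bk)/a,&s=1,2,\\ 1/b_s(\bk),&s=3,4.\end{cases}
\]
In the determinant \eqref{Dell} we take $\tau=x_1\dotsm x_r/a$, where $\bx$ is the parameter in \eqref{js}.

\begin{Theorem}\label{sum}
If $b_1b_2b_3b_4=a^2q$, then, for every such $\ell$ and every $\bn\geq\bo$,
\[
\sum_{\bo\leq\bk\leq\bn}D\big(\ba(\bk);\bx q^\bk;\bx q^\bn\big)\,q^{|\bn||\bk|}\,\frac{S_\bk(\bb(\bk))}{U_\bn(\bb(\bk))}
\prod_{i=1}^r\frac{(ax_iq^{|\bn|})_{k_i}}{(ax_iq)_{k_i}}\prod_{i,j=1}^r\frac{(q^{-n_j}x_i/x_j)_{k_i}}{(qx_i/x_j)_{k_i}}
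=\frac{\Delta(\bx)}{\Delta(\bx q^\bn)}.
\]
\end{Theorem}

\begin{proof}
We use Corollary~\ref{ell} with $c_i(t)=x_iq^t$. Write
\[
\phi_\bk(z)=\varphi_{\bc(\bk)}(z)=\ta(azq^{|\bk|})\prod_{j=1}^r\ta(zq^{-k_j}/x_j)
\]
and
\[
N_\bn(\bk)=\prod_{\alpha\in L(\bn,\bo)}\phi_\bk(\alpha),\qquad
\Pi_\bn(\bk)=\prod_{i=1}^r\prod_{t=0,\,t\neq k_i}^{n_i}\phi_\bk(x_iq^t).
\]
Then $f_{\bn\bk}=N_\bn(\bk)\Pi_\bk(\bk)/\big(N_\bk(\bk)\Pi_\bn(\bk)\big)$ for $\bo\leq\bk\leq\bn$. By \eqref{ti}, replacing $b_s$ by $qb_s$ multiplies $U_\bk(\bb)$ by $q^{|\bk|}\phi_\bk(\alpha)/\phi_\bo(\alpha)$, where $\alpha=b_s/a$ for $s\leq2$ and $\alpha=1/b_s$ for $s\geq3$. Hence, for all $\bn,\bk\geq\bo$,
\begin{equation}\label{UN}
U_\bk(\bb(\bn))=q^{|\bn||\bk|}\,U_\bk(\bb)\,\frac{N_\bn(\bk)}{N_\bn(\bo)}.
\end{equation}
Expressing $\Pi_\bn(\bk)$ in shifted factorials and using \eqref{ti}, one also finds
\[
q^{|\bn||\bk|+|\bk|}Z_{\bn\bk}=\frac{\Delta(\bx)\,\Pi_\bn(\bo)}{\Delta(\bx q^\bk)\,\Pi_\bn(\bk)}.
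\]
The parameters $\bb(\bn)$ satisfy the balancing condition in \eqref{js}. By the last two identities, that summation can be written
\[
\sum_{\bo\leq\bk\leq\bn}f_{\bn\bk}\,\gamma_\bk=f_{\bn\bo}\,S_\bn(\bb(\bn)),\qquad
\gamma_\bk=\frac{\Delta(\bx)\,U_\bk(\bb)\,N_\bk(\bk)}{\Delta(\bx q^\bk)\,\Pi_\bk(\bk)}.
\]
Its inverse is $\sum_\bk g_{\bn\bk}f_{\bk\bo}S_\bk(\bb(\bk))=\gamma_\bn$, where
\[
g_{\bn\bk}f_{\bk\bo}=D\big(\ba(\bk);\bx q^\bk;\bx q^\bn\big)\,\frac{N_\bn(\bn)}{\Pi_\bn(\bn)}\,\frac{N_\bk(\bo)}{N_\bk(\bn)}\prod_{i=1}^r\prod_{t=0}^{k_i-1}\frac{\phi_\bn(x_iq^t)}{\phi_\bo(x_iq^{t+1})}.
\]
The double product equals the two products of shifted factorials in the theorem. It remains to rewrite $N_\bk(\bo)/N_\bk(\bn)$ using \eqref{UN}, with $\bn$ and $\bk$ interchanged.
\end{proof}

When $\ell(\bk)$ depends only on $|\bk|$, it traces a lattice path in $\Z^4$, and the determinant is given by \eqref{dA}. The $A_r$ Jackson summation \cite[Theorem~4.1]{rs} corresponds to a straight path. The quadratic summations \cite[Theorems~4.3 and~4.5]{rs} correspond to the paths that alternate between the first two, respectively the last two, directions.

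\end{document}
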